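# The Price of Permissive Shields in MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shield corrects an agent's choices at runtime so that bad states are reached with probability at most $\nu$. Heck et al. recently exhibited MDPs in which no such shield leaves all safe agents undisturbed. We determine the extent of this conflict in every finite MDP.

1. For every nontrivial threshold, a safe and maximally permissive shield exists exactly when a simple graph condition holds.
2. The least risk that a shield can guarantee while leaving all agents of excess risk at most $b$ undisturbed is #P-hard to compute, but has a fully polynomial approximation scheme.
3. As $b\to0$, the excess risk of the best such shield either stays bounded away from zero or has the exact order $b^{1-\theta}\log^\kappa(1/b)$. We identify both exponents.
4. We classify all saturated shields without the axiom of choice, give one that stores a single number, and refute a conjecture of Heck et al.

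## 1 Introduction

Markov decision processes (MDPs) describe agents that act in a random environment. A *shield* [1] sits between the agent and the environment and replaces choices that endanger safety. It should be *safe*: every shielded agent meets the specification. It should also be *permissive*: an agent that already meets the specification is never corrected. If bad states must be avoided with certainty, one shield achieves both goals.

*An impossibility for probabilistic safety.* Heck, Macák, Andriushchenko, Češka and Junges [10] study specifications that tolerate a risk $\nu$ of reaching a bad state. They prove that for each $0<\nu<1$ there is a small acyclic MDP without a safe and permissive shield [10, Thm. 3]. This leaves open which MDPs are affected and how much is lost in them.

*Almost no MDP escapes.* Call a state *live* if the agent can still influence the risk from there. We show that, for any nontrivial threshold, a safe and permissive shield exists if and only if no reachable state has two transitions into live states. In particular, the answer does not depend on the threshold.

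*The price of permissiveness.* We therefore use two thresholds. The shield must keep the risk below $\nu$, but only has to leave alone agents whose risk is at most $\lambda$. Consider a state with three actions. Two of them each return to the state with probability $1/2$ and otherwise end the run harmlessly. The third leads to a bad state. Let an agent randomize between the first two actions for $n$ steps and then take the third. On each of the $2^n$ surviving paths, it looks like an agent of risk $4^{-n}$. Its true risk is $2^{-n}$. Thus $\nu$ must be of order at least $\sqrt\lambda$. We find the corresponding law for every MDP, and approximate the best $\nu$ for any given $\lambda$ in polynomial time.

*Saturated shields.* Heck et al. also introduce safe shields that cannot be made more permissive. For cyclic MDPs, they obtain them from Zorn's lemma and give no algorithm. We show that these *saturated* shields are exactly those that pass on a risk budget without waste.

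**Table 1.** Earlier and new results.

| Question | Heck et al. [10] | This paper |
|---|---|---|
| Safe and permissive shields | Impossible in one MDP per threshold | Characterized for all MDPs and thresholds (Thm. 2) |
| Best trade-off | Not studied | Formula, approximation, exact order (Thms. 1, 3, 4) |
| Saturated shields | Exist by the axiom of choice | Explicit and classified (Thm. 5) |
| Their meet | Conjectured to be the pessimistic shield | Determined, conjecture false (Thm. 6) |

*Contributions.* We (1) turn the impossibility theorem into a characterization, (2) determine the optimal trade-off between safety and permissiveness, both algorithmically and asymptotically, and (3) make saturated shields constructive. Proofs not given in the main text are in App. A.

## 2 Preliminaries

We work in the framework of [10].

*Markov decision processes.* An MDP has a finite state set $S$, an initial state $s_0$, finite nonempty action sets $\mathrm{Act}(s)$, and transition probabilities $P(s,\alpha,s')$. In algorithmic statements, all inputs are rational. An *edge* is a triple $e=(s,\alpha,s')$ with $P(e)>0$. Some states are *bad*. We take them to be absorbing, which does not change the probability of reaching them.

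A *choice* is a distribution $d$ over the available actions. A *policy* $\pi$ maps each finite path $\tau$ to a choice, and $\Pr_\pi(\tau)$ is the probability of $\tau$. We write $\tau'\preceq\tau$ if $\tau'$ is a prefix of $\tau$, possibly $\tau$ itself. The *risk* $R(\pi)$ is the probability of reaching a bad state. The risk of continuing with $\pi$ after $\tau$ is $V_\pi(\tau)$.

*Values and safe actions.* Let $V_{\min}(s)$ and $V_{\max}(s)$ be the least and greatest risk from $s$. They satisfy the Bellman equations, are computable in polynomial time, and are attained from all states at once by memoryless deterministic policies $\pi_{\min}$ and $\pi_{\max}$ [2, Sec. 10.6]. Put
$$Q_{\min}(s,d)=\sum_{\alpha,s'}d(\alpha)P(s,\alpha,s')V_{\min}(s'),$$
and define $Q_{\max}$ likewise. The *cost* of a choice and the *gap* of a state are
$$c(s,d)=Q_{\min}(s,d)-V_{\min}(s)\ge0,\qquad g(s)=V_{\max}(s)-V_{\min}(s).$$
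An action is *safe* if its cost is zero and *risky* otherwise. We write $d|_{\rm safe}$ for $d$ conditioned on the safe actions, or for the uniform safe choice if $d$ gives them probability zero. A state is *live* if $g(s)>0$. All thresholds are at least $V_{\min}(s_0)$.

*Shields.* A *history* $h=s_0d_1\alpha_1s_1\cdots s_t$ is a path annotated with the executed choices, which determine its probability $\Pr(h)$. A *shield* $\sigma$ maps a history and a proposed choice to the choice that is executed. It transforms each policy $\pi$ into a policy $\mathcal T_\sigma(\pi)$. It *allows* $\pi$ if $\mathcal T_\sigma(\pi)=\pi$, and $\mathrm{Allow}(\sigma)$ is the set of allowed policies.

A policy is allowed exactly when $\sigma$ returns its choice unchanged at each of its histories. This gives the following principle.

**Lemma 1** ([10, Lemma 1])**.** *Suppose that, for every path $\tau$, some policy in $\mathrm{Allow}(\sigma)$ agrees with $\pi$ on all prefixes of $\tau$. Then $\pi\in\mathrm{Allow}(\sigma)$.*

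## 3 Shields with Strong Guarantees

We consider the following guarantees for a shield $\sigma$.

> **(S+) Safety.** $R(\mathcal T_\sigma(\pi))\le\nu$ for every policy $\pi$.
>
> **(P$_\lambda$) $\lambda$-Permissiveness.** Every policy with $R(\pi)\le\lambda$ is allowed.

The strong permissiveness **(P+)** of [10] is the case $\lambda=\nu$.

### 3.1 The Price Function

**Definition 1 (Price).** For a path $\tau$ ending in $s$, let $w_\pi(\tau)=\Pr_\pi(\tau)\,c(s,\pi(\tau))$. The *total cost* and *path cost* of $\pi$ are
$$C(\pi)=\sum_\tau w_\pi(\tau),\qquad I(\pi)=\sup_\tau\sum_{\tau'\preceq\tau}w_\pi(\tau').$$
The *price* of $b\ge0$ is $F(b)=\sup\{C(\pi):I(\pi)\le b\}$.

The inner sum in $I(\pi)$ is the *incurred risk* of [10]. It is the part of the cost that is visible from one run. Their *optimistic shield* for threshold $\lambda$ accepts $d$ if the incurred risk, including $d$, is at most $\lambda-V_{\min}(s_0)$. Otherwise it executes $d|_{\rm safe}$.

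**Lemma 2.** *Every policy satisfies $R(\pi)=V_{\min}(s_0)+C(\pi)$. The function $F$ is nondecreasing and concave, with $F(0)=0$ and $\min\{b,g(s_0)\}\le F(b)\le g(s_0)$.*

**Theorem 1.** *A shield satisfying (S+) and (P$_\lambda$) exists if and only if*
$$\nu-V_{\min}(s_0)\ \ge\ F\big(\lambda-V_{\min}(s_0)\big).$$
*In that case, the optimistic shield for threshold $\lambda$ is such a shield.*

### 3.2 When the Strong Guarantees Are Compatible

For $\nu=V_{\min}(s_0)$ and for $\nu\ge V_{\max}(s_0)$, Lemma 2 and Theorem 1 give a shield with (S+) and (P+). We settle all other thresholds.

**Definition 2 (Fork).** A *fork* is a state with two distinct outgoing edges into live states. The two edges may share their action or their target.

**Theorem 2.** *Let $V_{\min}(s_0)<\nu<V_{\max}(s_0)$. A shield satisfying (S+) and (P+) exists if and only if no fork is reachable from $s_0$. This is decidable in polynomial time.*

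*Proof sketch.* Without forks, all cost is incurred along a single path, so $C=I$. With a fork, a policy can spread a total cost slightly above $\nu-V_{\min}(s_0)$ so that no path sees all of it. App. A.1 has the full proof.

The counterexample of [10] has a fork, so Theorem 2 contains their impossibility theorem.

## 4 Computing the Price

The supremum defining $F$ ranges over an infinite tree of continuous choices. Even so, the whole trade-off can be approximated efficiently.

**Theorem 3.**

**(a)** *Given any MDP, $0<b\le1$ and $0<\varepsilon\le1/3$, one can compute $L$ with*
$$(1-\varepsilon)F(b)\le L\le(1+2\varepsilon)F(b)$$
*in time polynomial in the input size and $1/\varepsilon$.*

**(b)** *Computing $F(b)$ exactly is #P-hard, even for MDPs that are acyclic apart from absorbing states.*

The algorithm solves one linear program. It tracks the remaining cost allowance of a path, divided by the probability of that path, on a geometric grid. We analyze it by unbiased rounding. The rounding variance is charged to the cost spent and to the decrease in path probability, so it does not grow with the length of a run.

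## 5 The Price at Small Thresholds

Safety thresholds are typically small, so we now determine how $F(b)$ scales as $b\to0$. We assume that $s_0$ is live, since otherwise $F=0$.

**Definition 3 (Safe Graph).** The vertices of the *safe graph* $\Gamma$ are the live states reachable from $s_0$ by safe actions. Its edges are the edges between these vertices whose action is safe.

An *end component* of $\Gamma$ is a nonempty vertex set $E$ with a nonempty set of safe actions at each vertex, such that these actions lead only into $E$ and make $E$ strongly connected. It is *diffusive* if some vertex of $E$ has two outgoing edges in $\Gamma$.

Suppose that no end component is diffusive. Then each end component is a cycle of probability-one edges that no edge of $\Gamma$ leaves. We delete the edges of these cycles. Below, a *component* is a strongly connected component of the remaining graph. It is *cyclic* if it contains an edge, and *branching* if some vertex has two outgoing edges inside it.

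**Definition 4 (Dimension).** Let $D$ be a branching component. For choices $\mathbf d=(d_s)_{s\in D}$ and $0<t\le1$, define a matrix on $D$ by
$$A_{\mathbf d,t}(s,s')=\sum_{\alpha:\ (s,\alpha,s')\in\Gamma}\big(d_s(\alpha)P(s,\alpha,s')\big)^t .$$
Let $r_D(t)$ be its maximal spectral radius over all $\mathbf d$. The *dimension* $\theta_D$ is the largest $t$ with $r_D(t)=1$. All other components have dimension $0$. Put $\theta=\max_D\theta_D$, and call $D$ *critical* if $\theta_D=\theta$.

App. A.3 shows that a branching component has a dimension, and that it lies in $(0,1)$.

**Definition 5 (Logarithmic Order).** Let $(s,\alpha,s')$ be an edge of $\Gamma$ that leaves a cyclic critical component $D$. Its *weight* is $1$ if $\alpha$ also labels an edge from $s$ into $D$, and $1-\theta$ otherwise. All other edges have weight $0$. Let $\kappa$ be the largest weight of a path in $\Gamma$ from $s_0$ to a critical component.

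**Theorem 4.**

**(a)** *If $\Gamma$ has a diffusive end component, then $\inf_{b>0}F(b)>0$.*

**(b)** *Otherwise there is a constant $K$, depending only on the MDP, such that for all $0<b\le1$,*
$$K^{-1}\ \le\ \frac{F(b)}{b^{1-\theta}\,\big(1+\ln(1/b)\big)^{\kappa}}\ \le\ K .$$

In case (a), there is a fixed amount of excess risk that no shield can rule out once it tolerates all agents of some positive excess risk.

**Example 1.** Take the MDP from the introduction with return probability $p$. For $0<p<1$ we have $r_D(t)=2(p/2)^t$, so $F(b)=\Theta(b^{1-\theta})$ with $\theta=\ln2/\ln(2/p)$. For $p=1$, only two states are reachable and $F(b)=1$ for all $b>0$. In this case, for every $\lambda>0$, every $\lambda$-permissive shield allows a policy of risk $1$.

**Example 2.** Chain $k+1$ copies of that MDP with $p=1/2$. If the harmless outcome of each copy but the last leads to the next copy, then $F(b)=\Theta(\sqrt b\,\ln^k(1/b))$. If the next copy is instead entered by a separate deterministic action, then $F(b)=\Theta(\sqrt b\,\ln^{k/2}(1/b))$. So the logarithmic order need not be an integer.

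## 6 Saturated Safe Shields

Following [10], a safe shield $\sigma$ is *saturated* if no safe shield allows a strict superset of $\mathrm{Allow}(\sigma)$. In this section, $s$ denotes the last state of $h$.

### 6.1 Budget Shields

**Definition 6 (Budget Shield).** A *budget* assigns to each history a number $B(h)\in[V_{\min}(s),V_{\max}(s)]$. We require $B(s_0)=\min\{\nu,V_{\max}(s_0)\}$ and, whenever $Q_{\min}(s,d)\le B(h)$,
$$\sum_{\alpha,s'}d(\alpha)P(s,\alpha,s')\,B(hd\alpha s')=\min\{B(h),Q_{\max}(s,d)\}.\tag{1}$$
The shield $\sigma_B$ returns $d$ if $Q_{\min}(s,d)\le B(h)$ or $\Pr(h)=0$. Otherwise it returns $d|_{\rm safe}$.

**Theorem 5.** *The following hold without the axiom of choice.*

**(a)** *Every budget shield is saturated.*

**(b)** *For every safe shield $\sigma$, there is a budget $B$ with $\mathrm{Allow}(\sigma)\subseteq\mathrm{Allow}(\sigma_B)$.*

*Hence a safe shield is saturated if and only if it allows the same policies as some budget shield.*

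By part (b), every feasible pair $(\lambda,\nu)$ in Theorem 1 is also achieved by a saturated shield.

**Example 3 (Proportional Shield).** After a choice $d$ with $Q_{\min}(s,d)\le B(h)$, set
$$B(hd\alpha s')=V_{\min}(s')+\beta\,g(s'),\qquad \beta=\min\Big\{1,\frac{B(h)-Q_{\min}(s,d)}{Q_{\max}(s,d)-Q_{\min}(s,d)}\Big\}.$$
Take $\beta=1$ if the denominator vanishes, and $\beta=0$ after any other choice. This satisfies (1), so the shield is saturated in every MDP. At runtime it stores one number. Given $V_{\min}$ and $V_{\max}$, it needs $O(|\mathrm{Act}|\cdot|S|)$ arithmetic operations per step.

### 6.2 The Meet of All Saturated Shields

For histories of positive probability, define $\underline B(s_0)=\min\{\nu,V_{\max}(s_0)\}$ and
$$\underline B(hd\alpha s')=\max\Big\{V_{\min}(s'),\ V_{\max}(s')-\frac{(Q_{\max}(s,d)-\underline B(h))^+}{d(\alpha)P(s,\alpha,s')}\Big\}.$$

**Theorem 6.** *A policy is allowed by every saturated shield if and only if, at each of its histories $h$ of positive probability, its choice $d$ satisfies $Q_{\min}(s,d)\le\underline B(h)$.*

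Heck et al. conjecture that these are exactly the policies allowed by their *pessimistic shield* [10, Conj. 1]. At the initial history, that shield accepts a choice with a risky action only if $Q_{\max}(s_0,d)\le\nu$.

**Corollary 1.** *This conjecture is false.*

*Proof.* Let $\nu=1/2$. Both $s_0$ and $s_1$ have an action leading to a harmless sink. State $s_1$ also has an action leading to a bad state. State $s_0$ also has an action $\gamma$ that leads to a bad state with probability $1/4$ and to $s_1$ otherwise. Then $Q_{\min}(s_0,\gamma)=1/4$ and $Q_{\max}(s_0,\gamma)=1$. By Theorem 6, every saturated shield allows the policy that plays $\gamma$ and then only safe actions. The pessimistic shield blocks $\gamma$. ∎

The conjecture is stated for *canonical* shields, which project to safe actions on all histories that no allowed policy produces. Making $\sigma_B$ canonical does not change its policy transformer, so this restriction makes no difference.

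## 7 Related Work

*Probabilistic shielding.* Shields for learning agents were introduced in [1], and probabilistic shields without a global risk bound in [11]. The framework, incurred risk, the optimistic shield and saturation all come from [10]. Theorem 1 is a short extension of their analysis of the optimistic shield. Permissive controller synthesis [5] instead optimizes a numerical permissiveness score.

*Risk budgets.* Passing a risk budget to successor states is an established technique [4, 8, 9], and the safety argument in Theorem 5(a) is the usual one. The shields of [8, 9] preserve optimal safe behavior by letting the agent announce the successor budgets. The shields studied here receive no such announcement, so there is no conflict with Theorem 2. What Theorem 5 adds is maximality and the classification.

*Dimensions and approximation.* For fixed choices, the equation "spectral radius equals one" is the dimension formula of Mauldin and Williams [13]. Logarithmic factors from chains of critical components appear in renewal theory [7], and maximal spectral radii in branching decision chains [14]. Here the choices depend on $b$, which causes the weights $1-\theta$. Our hardness proof and our geometric grid resemble techniques for total variation distance from [3] and [6], respectively.

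## 8 Conclusions and Future Work

We characterized the MDPs that admit safe and maximally permissive shields. For all MDPs, we determined the best trade-off between the two guarantees. We also showed that saturated shields are simple to describe and to run.

*Future work.* Like [10], we let agents randomize, and our lower bounds use this. The trade-off for deterministic agents remains open. We also give no algorithm for deciding whether two components have exactly the same dimension, which computing $\kappa$ would require. Finally, the proportional shield has yet to be evaluated experimentally.

## A Proofs

### A.1 Shields with Strong Guarantees

We use Kuhn's mixtures of policies [12]. Given policies $\pi_i$ and convex weights $t_i$, let
$$\pi(\tau)=\frac{\sum_it_i\Pr_{\pi_i}(\tau)\,\pi_i(\tau)}{\sum_it_i\Pr_{\pi_i}(\tau)},$$
with $\pi_{\min}$ used where the denominator vanishes. By induction, $\Pr_\pi=\sum_it_i\Pr_{\pi_i}$, and hence $w_\pi=\sum_it_iw_{\pi_i}$.

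**Proof of Lemma 2.** Let $X_n$ be the state after $n$ steps. By the definition of $w_\pi$,
$$\mathbb E[V_{\min}(X_n)]=V_{\min}(s_0)+\sum_{|\tau|<n}w_\pi(\tau).$$
Moreover, $\Pr(X_n\text{ is bad})\le\mathbb E[V_{\min}(X_n)]\le R(\pi)$. Since bad states are absorbing, the left side tends to $R(\pi)$. This proves the identity.

Under mixtures, $C$ is linear and $I$ is convex, so $F$ is concave. Mixtures of $\pi_{\min}$ and $\pi_{\max}$ attain every total cost in $[0,g(s_0)]$, and $I\le C\le g(s_0)$. This gives the bounds. Monotonicity and $F(0)=0$ follow from the definition. ∎

The argument applies to any initial state. In particular, playing only safe actions attains $V_{\min}$. Also, a state is live exactly when it can reach a state with a risky action, so predecessors of live states are live.

**Proof of Theorem 1.** Put $b=\lambda-V_{\min}(s_0)$. Let $\sigma$ satisfy (P$_\lambda$), and let $I(\pi)\le b$. For a path $\tau$, consider the policy that follows $\pi$ on the prefixes of $\tau$ and plays safe actions elsewhere. Its total cost is at most $b$, so it is allowed. By Lemma 1, $\pi$ is allowed. Thus (S+) forces $C(\pi)\le\nu-V_{\min}(s_0)$. Taking the supremum over $\pi$ proves necessity.

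Conversely, the optimistic shield allows every policy with $C(\pi)\le b$, because $I\le C$. An accepted choice keeps the incurred risk at most $b$, and a replaced choice adds nothing to it. So each transformed policy has path cost at most $b$, and therefore total cost at most $F(b)$. ∎

**Proof of Theorem 2.** Put $b=\nu-V_{\min}(s_0)\in(0,g(s_0))$. By Theorem 1, we must decide whether $F(b)\le b$.

Suppose no fork is reachable. A path with $w_\pi(\tau)>0$ consists of edges between live states. Any two such paths are comparable, since otherwise their longest common prefix would end in a fork. Hence $C(\pi)=I(\pi)$ for all $\pi$, and $F(b)\le b$.

Suppose a fork is reachable. Extending its two edges gives incomparable paths $\tau_1,\tau_2$ that end in states with risky actions. For the uniformly random policy $\pi_u$, we have $\mu=\min_iw_{\pi_u}(\tau_i)>0$. For small $\varepsilon>0$, the number
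$$t=\frac{b+\varepsilon\mu-\varepsilon C(\pi_u)}{g(s_0)}$$
lies in $(0,1-\varepsilon)$. Mix $\pi_u,\pi_{\max},\pi_{\min}$ with weights $\varepsilon,t,1-\varepsilon-t$. The resulting policy has $C(\pi)=b+\varepsilon\mu$ and $w_\pi(\tau_i)\ge\varepsilon\mu$ for both $i$. No path has both $\tau_1$ and $\tau_2$ as prefixes, so $I(\pi)\le b$. Thus $F(b)>b$.

Given $V_{\min}$ and $V_{\max}$, a graph search finds the reachable forks. ∎

### A.2 Computing the Price

**Proof of Theorem 3(a).** Let $b_0=\min\{1,(1+2\varepsilon)b\}$. Let $\delta$ be the reciprocal of an integer of polynomial magnitude such that
$$4\delta\big(1+\ln(1/(\varepsilon b))\big)\le\varepsilon^3.$$
The *grid* consists of $1$ and the numbers $b_0(1+\delta)^j$, $j\in\mathbb Z$, that lie in $[\varepsilon b/2,1)$. It has polynomially many points of polynomial bit length. It contains $b_0$, and its least point is at most $\varepsilon b$.

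For grid points $x,x'$, introduce nonnegative variables $y(s,x,\alpha)$, $z(e,x,x')$ and $\xi(s)$. Let $L$ be the maximum of
$$\sum_{s,x,\alpha}c(s,\alpha)\,y(s,x,\alpha)+\sum_sg(s)\,\xi(s)$$
subject to the following constraints, for all grid points $x$, edges $e=(s,\alpha,s')$ and states $s$:
$$\sum_{x'}z(e,x,x')\le P(e)\,y(s,x,\alpha),\tag{2}$$
$$\sum_{x'}x'\,z(e,x,x')\le\sum_{\alpha'}\big(x-c(s,\alpha')\big)\,y(s,x,\alpha'),\tag{3}$$
$$\sum_\alpha y(s,x,\alpha)+[x=1]\,\xi(s)\le[s=s_0,\,x=b_0]+\sum_{e\text{ into }s}\sum_{x'}z(e,x',x).\tag{4}$$
Brackets denote indicators. This linear program has polynomial size.

*Upper bound on $L$.* Let $F_s$ be the price function with initial state $s$, so $F_s(1)=g(s)$. Suppose $c(s,d)\le x$, and write $\omega_e=d(\alpha)P(e)$ for $e=(s,\alpha,s')$. Playing $d$ and then continuing almost optimally gives
$$F_s(x)\ge c(s,d)+\sum_{e:\,\omega_e>0}\omega_e\,F_{s'}\Big(\frac{x-c(s,d)}{\omega_e}\Big).$$
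Fix a feasible solution, and put $y(s,x)=\sum_\alpha y(s,x,\alpha)$. If $y(s,x)>0$, take $d(\alpha)=y(s,x,\alpha)/y(s,x)$. Constraint (3) implies $c(s,d)\le x$. Each $F_{s'}$ is concave, nondecreasing and zero at zero. So (2), (3) and Jensen's inequality yield
$$y(s,x)F_s(x)\ge\sum_\alpha c(s,\alpha)\,y(s,x,\alpha)+\sum_{e,x'}z(e,x,x')F_{s'}(x'),$$
where $e$ ranges over the edges leaving $s$. By (2), this also holds if $y(s,x)=0$.

Multiply (4) by $F_s(x)$, sum over $s$ and $x$, and substitute this inequality. The $z$-terms cancel, leaving $L\le F(b_0)$. By concavity, $F(b_0)\le(1+2\varepsilon)F(b)$.

*Lower bound on $L$.* If $b_0=1$, then $\xi(s_0)=1$ gives $L\ge g(s_0)\ge F(b)$. So assume $b_0=(1+2\varepsilon)b<1$. Fix $\pi$ with $I(\pi)\le b$, and a depth $n$.

A token follows a random run of $\pi$ and carries a grid point $X$, initially $b_0$. At a path $\tau$ ending in $s$, put $p=\Pr_\pi(\tau)$ and $Y=pX$. Define the rounding error
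$$Z=Y-b_0+\sum_{\tau'\prec\tau}w_\pi(\tau').$$
The token acts as follows.

- If $X=1$, it stops and collects $g(s)$.
- Otherwise, if $|Z|>\varepsilon b$ or $|\tau|=n$, it is dropped.
- Otherwise it plays $d=\pi(\tau)$, collects $c(s,d)$, and moves along an edge of probability $\omega=d(\alpha)P(e)$. Let $X'=(X-c(s,d))/\omega$. If $X'\ge1$, the new point is $1$. If not, it is one of the two grid points around $X'$, chosen randomly with mean $X'$.

In the third case, $Y\le2b$ and
$$Y':=p\omega X'=Y-w_\pi(\tau)\ge b_0-\varepsilon b-b=\varepsilon b.$$
Hence $X\ge c(s,d)$ and $X'\ge\varepsilon b$, so the step is well defined. Let $y$, $z$ and $\xi$ be the expected numbers of plays, moves and stops. They satisfy (2) and (4) by construction. They satisfy (3) because the new point has mean at most $X'$. The objective value is the expected amount collected.

Now fix a path, and freeze $Z$ once the token is dropped or $X'\ge1$ occurs. Over the random roundings, $Z$ is a martingale starting at $0$. Rounding $X'$ to neighboring points $x_-\le X'\le x_+$ has variance $(X'-x_-)(x_+-X')$. Both factors are at most $\delta X'$. One of them is at most $|X'-X|$, because $X$ is a grid point. So the increment of $Z$ has conditional variance at most
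$$(p\omega)^2\,\delta X'|X'-X|=\delta Y'\,|Y'-\omega Y|\le2\delta b\,\big(w_\pi(\tau)+2b(1-\omega)\big).$$
Rounding occurs only when $p\omega>Y'\ge\varepsilon b$. Since $1-\omega\le\ln(1/\omega)$, the terms $1-\omega$ of these steps sum to at most $\ln(1/(\varepsilon b))$. The terms $w_\pi(\tau)$ sum to at most $b$. The total variance is therefore at most
$$4\delta b^2\big(1+\ln(1/(\varepsilon b))\big)\le\varepsilon^3b^2.$$
By Kolmogorov's maximal inequality for martingales, the token is dropped on a given path of length less than $n$ with probability at most $\varepsilon$.

Stopping at $\tau'$ loses nothing, because $\Pr_\pi(\tau')$ times the gap of its last state is at least $\sum_{\tau\succeq\tau'}w_\pi(\tau)$. Hence $L\ge(1-\varepsilon)\sum_{|\tau|<n}w_\pi(\tau)$. Let $n\to\infty$ and take the supremum over $\pi$. ∎

**Proof of Theorem 3(b).** Counting the perfect matchings of a graph is #P-hard [15]. Label the $m$ vertices with the first $m$ primes, and let $a$ be their product. Let $a_i$ be the product of the two labels on graph edge $i$. A set $J$ of graph edges is a perfect matching exactly when $a_J:=\prod_{i\in J}a_i$ equals $a$.

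Build an MDP with one stage per graph edge. Stage $i$ moves to two distinct states with probabilities $a_i/(1+a_i)$ and $1/(1+a_i)$, and both lead to the next stage. The final state has one action to a harmless sink and one to a bad state. With $\Delta=\prod_i(1+a_i)$, the paths to the final state have probabilities $a_J/\Delta$. Hence $F(b)=\sum_J\min\{b,a_J/\Delta\}$, and
$$\Delta\Big(2F\big(\tfrac a\Delta\big)-F\big(\tfrac{a-1}\Delta\big)-F\big(\tfrac{a+1}\Delta\big)\Big)=\#\{J:a_J=a\}.\qquad∎$$

### A.3 The Price at Small Thresholds

The symbols $\lesssim$ and $\gtrsim$ hide positive constants that depend only on the MDP. An *antichain* is a set of pairwise incomparable paths. For a vertex $s$ of $\Gamma$, define
$$N_s(x)=\sup_{\pi,\mathcal A}\ \sum_{u\in\mathcal A}\min\{1,\,x\Pr\nolimits_\pi(u)\},$$
over policies from $s$ and antichains $\mathcal A$ of $\Gamma$-paths from $s$. The function $N_s$ is nondecreasing, and $\min\{1,x\}\le N_s(x)\le x$. Continuing independently after each element of an antichain gives
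$$N_s(x)\ge\sum_{u\in\mathcal A}N_{\mathrm{last}(u)}\big(x\Pr\nolimits_\pi(u)\big).\tag{5}$$

**Lemma 3.** *Let $g_0$ be the least positive gap and $c_0$ the least positive action cost. For $b>0$,*
$$g_0\,b\,N_{s_0}(1/b)\le F(b)\le(1+1/c_0)\,b\,N_{s_0}(1/b).$$

*Proof.* For the lower bound, take $\pi$ and $\mathcal A$. Projecting all choices to safe actions does not decrease the probability of any $\Gamma$-path, so we may assume that $\pi$ plays only safe actions. After each $u\in\mathcal A$ of positive probability, switch to a policy of total cost $g_0\min\{1,b/\Pr_\pi(u)\}$. The new policy has path cost at most $b$ and total cost $g_0\sum_{u\in\mathcal A}\min\{b,\Pr_\pi(u)\}$.

For the upper bound, let $I(\pi)\le b$. For a $\Gamma$-path $u$, let $z(u)$ be the probability of following $u$ and then playing a risky action. A run incurs no cost before its first risky action, and the path up to that action is a $\Gamma$-path. The expected cost from then on is at most $1$. Hence $C(\pi)\le\sum_uz(u)$.

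Since $z(u)\le w_\pi(u)/c_0$, the values of $z$ sum to at most $b/c_0$ along any path. Put $Z(u)=\sum_{u'\succeq u}z(u')$. The events involved are disjoint, so $Z(u)\le\Pr_\pi(u)$. The set $H=\{u:Z(u)>b\}$ is prefix-closed, and it is finite because $\sum_uz(u)$ converges.

The maximal elements of $H$ form an antichain of paths with probability above $b$, so there are at most $N_{s_0}(1/b)$ of them. Thus $\sum_{u\in H}z(u)\le(b/c_0)N_{s_0}(1/b)$. The minimal $\Gamma$-paths outside $H$ also form an antichain, and each satisfies $Z(u)\le\min\{b,\Pr_\pi(u)\}$. So the remaining values of $z$ sum to at most $bN_{s_0}(1/b)$. ∎

**Proof of Theorem 4(a).** By Lemma 3 and (5), it suffices to find a vertex $s$ with $N_s(x)\gtrsim x$. Let $E$ be a diffusive end component.

First suppose that some vertex $s\in E$ has two outgoing edges labeled by actions of $E$. Play uniformly among the actions of $E$. A cycle of probability-one steps would be closed and thus be all of $E$, which is impossible. So the largest probability of a path of length $n$ tends to zero. These paths form an antichain of total probability $1$, giving $N_s(x)\ge x$.

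Otherwise $E$ is a cycle of probability-one edges, and some $s\in E$ has a further edge $e$ with a different action. On each visit to $s$, play that action with probability $\min\{1/2,1/x\}$, and otherwise follow the cycle. The paths that go around the cycle some number of times and then take $e$ form an antichain. Each has probability at most $1/x$, and their total probability is $P(e)$. So $N_s(x)\ge P(e)x$. ∎

From now on, no end component is diffusive. Deleting the cycles as in Section 5 does not change $N_s$. Indeed, the extensions of a path that enters such a cycle form a chain, and an antichain element in this chain can be replaced by the entering path.

The remaining graph has no end component, and hence no cycle of probability-one edges. So there is $\bar p<1$ with the following property:
$$\text{any }|S|\text{ consecutive edges of }\Gamma\text{ include one with }P(e)\le\bar p.\tag{6}$$

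Fix a component $D$. An edge is *internal* if it stays in $D$. An action at $s\in D$ is *internal* if it labels an internal edge from $s$.

**Lemma 4.** *Every branching component has a dimension in $(0,1)$. Let $D$ be cyclic and $t=\theta_D$. There is a positive vector $v$ on $D$ such that, for each $s\in D$ and each choice $d$ with mass $\epsilon$ on non-internal actions,*
$$\sum_{\substack{e=(s,\alpha,s')\text{ internal}\\ d(\alpha)>0}}\big(d(\alpha)P(e)\big)^t\,v(s')\le(1-t\epsilon)\,v(s).\tag{7}$$
*Equality holds for a choice $d^*_s$ whose support is exactly the set of internal actions at $s$.*

*Proof.* If $D$ is not branching, it is a simple cycle. Take $v=1$ and let $d_s^*$ follow the cycle.

Let $D$ be branching. The function $r_D$ is continuous on $(0,1]$, as a maximum of a jointly continuous function over a compact set. For uniform choices and $t\to0$, the matrix $A_{\mathbf d,t}$ tends to the adjacency matrix of $D$, counted with multiplicities. This matrix is irreducible, with all row sums at least $1$ and one at least $2$, so its spectral radius exceeds $1$. The matrices $A_{\mathbf d,1}$ are substochastic. If one had spectral radius $1$, it would have a closed class, which would give an end component. So $r_D(1)<1$, and a largest root $t\in(0,1)$ exists.

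Define $(Tv)(s)=\max_{\mathbf d}(A_{\mathbf d,t}v)(s)$. Each row depends only on its own choice, so one $\mathbf d$ maximizes all rows. By Brouwer's theorem, the map $v\mapsto Tv/\|Tv\|_1$ has a fixed point in the simplex. So $Tv=rv$ with $r>0$, and strong connectivity forces $v>0$. We have $A_{\mathbf d,t}v\le rv$ for every $\mathbf d$, with equality for a maximizer $\mathbf d^*$. Hence $r=r_D(t)=1$.

The function $x\mapsto x^t$ is increasing and has infinite slope at $0$. So $d_s^*$ is supported on exactly the internal actions. Finally, normalizing $d$ on the internal actions bounds the left side of (7) by $(1-\epsilon)^tv(s)\le(1-t\epsilon)v(s)$. ∎

**Lemma 5.** *Fix a policy from $s\in D$, and put $t=\theta_D$. Let $U$ be the set of positive-probability paths from $s$ inside $D$. Let $\epsilon(u)$ be the mass that the policy puts on non-internal actions after $u$. Then:*

1. *$\sum_{u\in\mathcal A}\Pr(u)^t\lesssim1$ for every antichain $\mathcal A\subseteq U$.*
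2. *$\sum_{u\in U:\ y\le\Pr(u)<2y}\Pr(u)^t\lesssim1$ for every $y>0$.*
3. *If $t>0$, then $\sum_{u\in U}\Pr(u)^t\epsilon(u)\lesssim1$.*

*Proof.* If $D$ is not cyclic, then $U=\{s\}$. Otherwise put $\psi(u)=\Pr(u)^tv(\mathrm{last}(u))$. By (7), the values of $\psi$ on the children of $u$ in $U$ sum to at most $(1-t\epsilon(u))\psi(u)$. So $\psi$ sums to at most $v(s)$ on any antichain, which proves 1. Telescoping over path lengths gives $t\sum_u\epsilon(u)\psi(u)\le v(s)$, which proves 3. By (6), the set in 2 contains only chains of bounded length. It is therefore a union of boundedly many antichains, and 2 follows from 1. ∎

**Proof of Theorem 4(b).** Put $\ell(x)=1+\ln\max\{1,x\}$. By Lemma 3, we must show that $N_{s_0}(x)$ has order $x^\theta\ell(x)^\kappa$ for $x\ge1$.

Call a vertex *subcritical* if it reaches no critical component. For other vertices, define $\kappa(s)$ like $\kappa$, starting at $s$. This value is constant on components. If $\theta>0$, fix $\theta'\in(0,\theta)$ above all noncritical dimensions. If $\theta=0$, every component is critical. Both bounds below use induction over the components, starting from those without successors.

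*Upper bound.* We claim that, for all $x>0$,
$$N_s(x)\lesssim\begin{cases}x^{\theta'}&\text{if }s\text{ is subcritical},\\ x^\theta\ell(x)^{\kappa(s)}&\text{otherwise.}\end{cases}$$
For $x\le1$, this follows from $N_s(x)\le x$. Let $x>1$ and $s\in D$, and fix a policy and an antichain. Put $U_x=\{u\in U:x\Pr(u)\ge1\}$. Each antichain element of positive probability has one of three forms:

- it lies in $U_x$;
- it extends or equals a minimal element of $U\setminus U_x$;
- it extends or equals $ue$, where $u\in U_x$ and the edge $e$ leaves $D$.

An element $u$ of the first form contributes $1\le(x\Pr(u))^{\theta_D}$. The elements of the second form that extend a given minimal $u$ together contribute at most $x\Pr(u)\le(x\Pr(u))^{\theta_D}$. By Lemma 5(1), these two forms contribute $\lesssim x^{\theta_D}$, which is within the claimed bound.

For the third form, fix a leaving edge $e$ with target $s'$. Its contribution is at most
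$$\Sigma_e=\sum_{u}N_{s'}\big(x\Pr(ue)\big),$$
where $u$ ranges over the paths of $U_x$ that end at the source of $e$. There are four cases.

- *$D$ is not cyclic, or not critical.* If $D$ is not cyclic, there is one term. If $D$ is not critical, summing Lemma 5(2) over $y=2^{-j}$ gives $\sum_U\Pr(u)^{\theta}\le\sum_U\Pr(u)^{\theta'}\lesssim1$. Either way, $\Sigma_e$ satisfies the same bound as $N_{s'}(x)$, up to a constant.

- *$D$ is cyclic and critical, and $s'$ is subcritical.* Apply Lemma 5(2) with $y=2^j/x$ to get
$$\Sigma_e\lesssim x^\theta\sum_{u\in U_x}\Pr(u)^\theta\,(x\Pr(u))^{\theta'-\theta}\lesssim x^\theta\sum_{j\ge0}2^{-j(\theta-\theta')}\lesssim x^\theta.$$

- *$D$ is cyclic and critical, $s'$ is not subcritical, and $e$ has weight $1$.* Lemma 5(2) gives $\sum_{U_x}\Pr(u)^\theta\lesssim\ell(x)$. Hence $\Sigma_e\lesssim x^\theta\ell(x)^{\kappa(s')+1}$.

- *As before, but $e$ has weight $1-\theta<1$.* The action of $e$ is not internal, so $\Pr(ue)\le\Pr(u)\epsilon(u)$. Hölder's inequality and Lemma 5 give
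$$\sum_{U_x}\Pr(u)^\theta\epsilon(u)^\theta\le\Big(\sum_{U_x}\Pr(u)^\theta\epsilon(u)\Big)^{\theta}\Big(\sum_{U_x}\Pr(u)^\theta\Big)^{1-\theta}\lesssim\ell(x)^{1-\theta}.$$
Hence $\Sigma_e\lesssim x^\theta\ell(x)^{\kappa(s')+1-\theta}$.

If $s'$ is not subcritical, then $\kappa(s)$ is at least $\kappa(s')$ plus the weight of $e$. Summing over the finitely many leaving edges proves the claim.

*Lower bound.* Let $s\in D$ not be subcritical. We show $N_s(x)\gtrsim x^\theta\ell(x)^{\kappa(s)}$ for $x\ge1$. Since $N_s(x)\ge1$, we may assume that $x$ is large.

First suppose that $D$ is not both cyclic and critical. If a maximum-weight path from $s$ leaves $D$, it does so with weight $0$. Then (5), applied to one fixed path, and the induction hypothesis give the bound. If it does not leave $D$, then $D$ is critical and not cyclic. So $\theta=\kappa(s)=0$, and the bound is trivial.

Now let $D$ be cyclic and critical, and play $\mathbf d^*$ in $D$. Let $q$ be the least probability $d^*(\alpha)P(e)$ of an internal step. Then $0<q<1$, by (6). For $0<y\le1$, let $\mathcal A_y$ consist of the minimal internal paths with $\Pr(u)<y$. This antichain is finite by (6), and its elements have probability at least $qy$. Equality in (7) gives
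$$\sum_{u\in\mathcal A_y}\Pr(u)^\theta\,v(\mathrm{last}(u))=v(s),\qquad\text{so}\qquad|\mathcal A_y|\gtrsim y^{-\theta}.$$
Taking $y=1/x$ yields $N_s(x)\gtrsim x^\theta$. This settles the case $\kappa(s)=0$.

Otherwise, a maximum-weight path leaves $D$ along some edge $e=(\bar s,\alpha,s')$. Put $y_j=q^{j|S|}$, and consider the indices $j\ge0$ with $y_j\ge x^{-1/2}$. There are $\gtrsim\ln x$ of them. Extend each path of $\mathcal A_{y_j}$ by a shortest internal path to $\bar s$.

The extended paths have probabilities in $[y_{j+1},y_j)$, so they are distinct, also for different $j$. By (6), their lengths are $O(\ln x)$. Appending $e$ to all of them gives an antichain, because each resulting path leaves $D$ exactly in its last step.

If $\alpha$ is internal, keep $\mathbf d^*$ and put $\eta=1$. Otherwise put $\eta=1/\ln x$, and at $\bar s$ play $\alpha$ with probability $\eta$ and $d^*_{\bar s}$ with the remaining probability. This reduces the probability of each extended path by at most a constant factor, since $(1-\eta)^{O(\ln x)}\gtrsim1$.

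In both cases, each path $ue$ obtained from $\mathcal A_{y_j}$ satisfies $\Pr(ue)\gtrsim\eta y_j$. In particular, $x\Pr(ue)\ge x^{1/3}$ for large $x$. By (5) and the induction hypothesis,
$$N_s(x)\gtrsim\sum_jy_j^{-\theta}\,(x\eta y_j)^\theta\,\ell(x)^{\kappa(s')}\gtrsim x^\theta\,\eta^\theta\,\ell(x)^{\kappa(s')+1}.$$
The resulting power of $\ell(x)$ is $\kappa(s')$ plus the weight of $e$, which equals $\kappa(s)$. ∎

### A.4 Saturated Safe Shields

Fix a budget $B$. A choice $d$ *passes* at $h$ if $Q_{\min}(s,d)\le B(h)$. Choices supported on safe actions always pass.

**Lemma 6.** *From every history $h$, there is an explicit continuation that plays only passing choices and has risk $B(h)$.*

*Proof.* Follow $\pi_{\max}$ as long as its action passes. During this phase, $Q_{\max}=V_{\max}\ge B$, so (1) makes $B$ a bounded martingale.

If the action fails at $h'$, mix it with the first safe action to obtain a choice $d$ with $Q_{\min}(\mathrm{last}(h'),d)=B(h')$. Play $d$, and play safe actions thereafter. The risk from $h'$ is then exactly $B(h')$.

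Under $\pi_{\max}$, the run almost surely reaches a bad state or a state with $V_{\max}=0$. At such a state, the risk also equals the budget. Stop at the first such state or failing action. The optional stopping theorem shows that the risk from $h$ is $B(h)$. ∎

**Proof of Theorem 5(a).** A transformed policy plays passing choices at all histories of positive probability. By (1), $B$ is then a nonnegative supermartingale. It equals $1$ at bad states, so the risk is at most $B(s_0)\le\nu$. Thus $\sigma_B$ is safe.

Let $\pi\notin\mathrm{Allow}(\sigma_B)$. Take a shortest path $\tau$ at which $\pi$ is blocked, with history $h$, last state $s$ and choice $d$. Then $\Pr(h)>0$, all choices within $h$ pass, and
$$B(h)<Q_{\min}(s,d)\le V_{\max}(s).$$

Suppose that the right side of (1) equaled $Q_{\max}$ at some step of $h$. Then every successor of positive probability would have budget $V_{\max}$. This property would persist along $h$, contradicting $B(h)<V_{\max}(s)$. For the same reason, $B(s_0)<V_{\max}(s_0)$. Hence $B(s_0)=\nu$, and every step of $h$ preserves the expected budget.

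Define $\pi'$ as follows. It agrees with $\pi$ on the proper prefixes of $\tau$. On each branch that leaves $\tau$, it uses the continuation from Lemma 6. From $\tau$ onward, it plays safe actions. Then $\pi'\in\mathrm{Allow}(\sigma_B)$.

Let $\pi^*$ agree with $\pi$ on $\tau$ and its extensions, and with $\pi'$ elsewhere. Backward induction along $h$ gives
$$R(\pi^*)=\nu+\Pr(h)\big(V_\pi(\tau)-B(h)\big)>\nu,$$
because $V_\pi(\tau)\ge Q_{\min}(s,d)$. On the prefixes of any one path, $\pi^*$ agrees either with $\pi$ throughout or with $\pi'$ throughout. By Lemma 1, a shield that allows both $\pi$ and $\pi'$ allows $\pi^*$, and is therefore unsafe. ∎

**Proof of Theorem 5(b).** Let $W(h)$ be the supremum of the risk from $h$ over all policies in $\mathrm{Allow}(\sigma)$ that produce $h$. If there is no such policy, put $W(h)=V_{\min}(s)$. Then $V_{\min}\le W\le V_{\max}$, and $W(s_0)\le\nu$ because $\sigma$ is safe. Write
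$$Q_W(h,d)=\sum_{\alpha,s'}d(\alpha)P(s,\alpha,s')\,W(hd\alpha s').$$
Call $(h,d)$ *used* if some allowed policy produces $h$ and plays $d$ there.

If $(h,d)$ is not used, then $Q_W(h,d)=Q_{\min}(s,d)$. If it is used, select for each of the finitely many successor histories an allowed policy that nearly attains $W$ there. By Lemma 1, these policies combine into one allowed policy that produces $h$ and plays $d$. Hence
$$Q_{\min}(s,d)\le Q_W(h,d)\le W(h).\tag{8}$$

We define $B\ge W$ recursively, starting from $B(s_0)=\min\{\nu,V_{\max}(s_0)\}$. If $d$ passes at $h$, then $Q_W(h,d)\le\min\{B(h),Q_{\max}(s,d)\}$, whether or not $(h,d)$ is used. Set
$$B(hd\alpha s')=(1-t)\,W(hd\alpha s')+t\,V_{\max}(s'),$$
with the least $t\in[0,1]$ for which (1) holds. If $d$ does not pass, take $t=0$. This defines a budget. By (8), every used pair passes, so $\mathrm{Allow}(\sigma)\subseteq\mathrm{Allow}(\sigma_B)$.

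Both parts use only explicit recursions and finitely many selections, so the axiom of choice is not needed. The final statement of the theorem follows from (a), (b) and the definition of saturation. ∎

**Proof of Theorem 6.** By Theorem 5, it suffices to consider budget shields. For a passing choice $d$, equation (1) is equivalent to
$$\sum_{\alpha,s'}d(\alpha)P(s,\alpha,s')\big(V_{\max}(s')-B(hd\alpha s')\big)=\big(Q_{\max}(s,d)-B(h)\big)^+.\tag{9}$$

Suppose that $\pi$ satisfies the stated condition, and let $B$ be any budget. All summands in (9) are nonnegative. So if $B(h)\ge\underline B(h)$, then the choice of $\pi$ passes, and $B\ge\underline B$ holds at every successor of positive probability. By induction, $\sigma_B$ allows $\pi$.

Conversely, let $h$ be a shortest history of positive probability at which $\pi$ violates the condition. We build a budget that equals $\underline B$ along $h$. At each step of $h$, the right side of (9) is at most $Q_{\max}-Q_{\min}$, because the condition holds there. Giving the successor on $h$ its value $\underline B$ either accounts for the whole right side, or gives that successor the value $V_{\min}$. In either case, the other successors can take values in their ranges so that (9) holds.

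Complete the budget by the rule of Example 3. The resulting shield is saturated and blocks $\pi$ at $h$. ∎
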